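\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ed}{\mathbb{E}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Qd}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PGW}{\mathsf{PGW}}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{Monotone couplings for random connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Erd\H{o}s--R\'enyi graph $G(n,p)$ conditioned to be connected is asymptotically stochastically increasing in $p$. If $p_1\le p_2$ and $n^{3/2}p_2\to\infty$, the two conditioned graphs can be coupled so that the second contains the first with high probability. In particular, the second contains a uniform spanning tree of the complete graph. This model is the $q=0$ case of the mean-field random-cluster measure, where the FKG inequality is not available. Our main tool is an explicit rule that grows a uniform connected multigraph one edge at a time. We deduce that Poisson Galton--Watson trees conditioned to survive admit unimodular monotone couplings, and that their expected continuous-time return probabilities are monotone in the offspring mean.
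\end{abstract}
\maketitle

\section{Introduction}

The graphs $G(n,p)$ can be realized for all $p$ as one increasing family. Much of the theory of thresholds rests on this fact. A global conditioning destroys the construction, and it is then unclear whether a larger $p$ still gives a larger graph.

The most basic conditioning is connectivity. On a finite graph, percolation conditioned to be connected is the case $q=0$ of the random-cluster model. For $q\ge1$ this model is stochastically increasing in $p$, by the FKG inequality \cite[Chapter 3]{G06}. For $q<1$ that inequality fails, and monotonicity can fail with it. For example, glue five triangles in a chain at single vertices and close the chain into a ring with one more edge $e$. With $\beta=p/(1-p)$, the conditional odds that $e$ is absent are $(3+\beta)/(10+3\beta+\beta^2)$, which increases near $\beta=0$. A positive result must therefore use the structure of the host graph. The first case to consider is the complete graph, and to our knowledge the question has been open there.

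Several related properties of connected subgraphs of $K_n$ are known. Tang and Zhang \cite{TZ} and \c{C}i\c{c}eksiz and Ravichandran \cite{CR} prove pairwise negative correlation of edges in various regimes. Smith and Tomon \cite{ST} construct matchings between connected graphs with consecutive numbers of edges, and so answer a question of Katona. These results do not compare the probabilities of general increasing events. Monotone couplings of other constrained structures have been built by Luczak and Winkler \cite{LW} for trees, and by Gao \cite{Gao} and Hollom, Lichev, Mond, Portier and Wang \cite{HLMPW} for regular graphs. Martin and Yeo \cite{MY} give an almost monotone coupling of critical random forests.

In this paper we prove monotonicity on the complete graph, up to an error that tends to zero, whenever the larger graph has a diverging number of cycles.

\subsection{The model}
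For $p\in(0,1]$, let $\Gamma_p$ be $G(n,p)$ conditioned to be connected. Let $\Gamma_0$ be its limit in law as $p\downarrow0$, the uniform tree on $[n]$.

We also use a version with a fixed number of edges. A sequence of $m$ ordered pairs of elements of $[n]$ defines a multigraph, possibly with loops. Let $\cC_m$ be the set of sequences for which this multigraph is connected, and let $\mu_m$ be the uniform law on $\cC_m$. The \emph{excess} of such a multigraph is $k=m-n\ge-1$. We write $G\subset H$ if no edge has larger multiplicity in $G$ than in $H$. The order and orientation of the edges serve only for counting.

\subsection{Main results: statements and discussion}

\subsubsection{Monotonicity in $p$}

\begin{theorem}[Asymptotic monotonicity]\label{t:p}
Let $0\le p_1\le p_2\le1$ depend on $n$, with $n^{3/2}p_2\to\infty$. There is a coupling in which
\[
\Pd(\Gamma_{p_1}\subset\Gamma_{p_2})\to1 .
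\]
\end{theorem}

Thus $\Pd(\Gamma_{p_1}\in A)\le\Pd(\Gamma_{p_2}\in A)+o(1)$, uniformly over all increasing families $A$ of labelled graphs. No gap between $p_1$ and $p_2$ is required. The statement is immediate when $p_1$ is above the connectivity threshold, since the conditioning is then negligible. It is new below the threshold, where the conditioning event may be exponentially unlikely or rarer still.

Taking $p_1=0$ shows that $\Gamma_p$ contains a uniform spanning tree of $K_n$ with high probability once $p\gg n^{-3/2}$. For $G(n,p)$ with $p\ge C\log n/n$, a statement of this kind goes back to Goyal, Rademacher and Vempala \cite{GRV}.

We do not prove exact domination for finite $n$. We also do not treat the range $p_2=O(n^{-3/2})$, or random-cluster measures with $0<q<1$.

\subsubsection{Growing one edge at a time}
Theorem \ref{t:p} is based on the following quantitative result.

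\begin{theorem}[Grand coupling]\label{t:grand}
There is an absolute constant $C$ with the following property. For $1\le K\le n$ there is a process $(G_m)_{m\ge n+K}$ such that $G_m$ has law $\mu_m$ for every $m$, and
\[
\Pd\left(G_{n+K}\subset G_{n+K+1}\subset G_{n+K+2}\subset\cdots\right)\ge1-CK^{-1/6}.
\]
\end{theorem}

\subsubsection{Infinite trees}
For $c>1$, let $\PGW^*(c)$ be the law of the Poisson$(c)$ Galton--Watson tree conditioned to survive, and let $\PGW^*(1)$ be its limit as $c\downarrow1$. Lyons, Peled and Schramm \cite{LPS} proved that these laws increase stochastically with $c$. Their coupling is built outwards from the root. Aldous and Lyons \cite{AL} asked whether a domination between unimodular laws can always be realized by a unimodular coupling, and Mester \cite{M} showed that in general it cannot. For this family it can.

\begin{theorem}[Unimodular coupling]\label{t:uni}
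Let $1\le c<c'$. There is a unimodular random rooted tree $(T,o)$ with a marked set of edges such that $(T,o)$ has law $\PGW^*(c')$, and the component of $o$ in the marked subgraph has law $\PGW^*(c)$.
\end{theorem}

Let $P^T_t(o,o)$ be the return probability at time $t$ of the continuous-time walk that crosses each edge at rate one.

\begin{corollary}[Return probabilities]\label{c:ret}
For every $t>0$, the expectation of $P_t^T(o,o)$ under $\PGW^*(c)$ is non-increasing in $c\ge1$.
\end{corollary}

For the discrete-time walk, \cite{LPS} proves monotonicity of the generating function of the expected return probabilities. Corollary \ref{c:ret} concerns a different walk, but it holds at each fixed time.

\subsection{Main technical ideas}
As in \cite{Gao}, we add one edge at a time and sum the total variation errors. Adding a uniform edge is not accurate enough. It biases the new graph by its number of non-bridges, whose relative fluctuations at excess $k$ are of order $k^{-1/2}$ in the sparse range.

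We choose one endpoint uniformly and the other with a weight $g(j)$, where $j$ is its degree in the core. The function $g$ solves a Stein--Chen equation for the zero-truncated Poisson law. Because of this, the leading term of the bias is \emph{the same for every graph}. One term of order $1/k$ still fluctuates. It comes from cycles that hang from the core by a single path, and we cancel it with an explicit extra weight. What remains is summable in $k$.

For bounded excess these errors are not small. There we use the fact that a positive fraction of the added edges are exactly uniform. We cut a spanning tree into fragments, following Aldous and Pitman \cite{AP}, and use the uniform edges to reassemble the fragments into a graph with the required law.

\section{A grand coupling: growing a connected multigraph}\label{s:step}

\subsection{Cores and kernels}
Let $G$ be connected with excess $k\ge0$. Its \emph{core} is obtained by repeatedly deleting vertices of degree one, where a loop contributes two to the degree. We write $L$ for the number of vertices in the core. Let $j_G(v)$ be the degree of $v$ in the core, and put $j_G(v)=1$ outside the core. The core has $L+k$ edges, so
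\begin{equation}\label{eq:excess}
\sum_{v\in[n]}(j_G(v)-2)_+=2k .
\end{equation}

Suppose $k\ge1$. The \emph{branch vertices} are those with $j_G\ge3$. They divide the core into paths, which we call \emph{links}. The \emph{kernel} is the multigraph whose vertices are the branch vertices and whose edges are the links. If it has $N$ vertices, then it has $M=N+k$ edges, and $N\le2k$.

A \emph{configuration} consists of
\begin{itemize}
\item degrees $d_1,\dots,d_N\ge3$ with $\sum_i(d_i-2)=2k$;
\item a perfect matching of the corresponding $2M$ half-edges;
\item lengths $x_1,\dots,x_M\ge1$ for the resulting edges.
\end{itemize}
Put $L=\sum_ex_e-k$, and let $\Qd$ be the law on configurations proportional to
\begin{equation}\label{eq:weight}
\frac{L\,(n)_L\,n^{-L}}{N!\prod_id_i!},\qquad\text{where }(n)_L=n(n-1)\cdots(n-L+1).
\end{equation}
The following is the classical kernel decomposition; see \cite{JKLP}.

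\begin{lemma}[Law of the core]\label{l:core}
Up to isomorphism, the core under $\mu_{n+k}$ is distributed as the subdivided configuration under $\Qd$, conditioned to be connected.
\end{lemma}

\begin{proof}
Fix an isomorphism class of cores, and let $a$ be its number of automorphisms acting on half-edges. There are $Ln^{n-L-1}$ forests on $[n]$ rooted at a given set of $L$ vertices. Hence the class arises from $2^mm!\,(n)_LLn^{n-L-1}/a$ sequences in $\cC_m$, where $m=n+k$. It arises from $N!\prod_id_i!/a$ configurations.
\end{proof}

\subsection{The weights}
We now describe the step from excess $k-1$ to excess $k\ge2$. Define $\lambda>0$, $z$ and $\eta$ by
\begin{equation}\label{eq:lambda}
z=\frac{\lambda}{e^\lambda-1},\qquad \eta=\frac{2k}n=\lambda+2z-2=\lambda\coth\frac\lambda2-2 .
\end{equation}
We have $\lambda-2\le\eta\le\lambda^2/6$, and $\eta\ge\lambda^2/7$ when $\lambda\le1$. Put
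\[
g(j)=1-2z\int_0^1(1-y)^je^{\lambda y}\,dy,\qquad Z(H)=\sum_{v\in[n]}g(j_H(v)).
\]

\begin{lemma}[Balance identity]\label{l:balance}
For $j\ge1$ we have $\eta/\lambda=g(1)\le g(j)\le1$. In particular $ng(1)=2k/\lambda$ and $g(1)\le\lambda$. For every $H\in\cC_{n+k}$,
\begin{equation}\label{eq:balance}
\sum_{v:\,j_H(v)\ge2}j_H(v)\,g(j_H(v)-1)=\lambda Z(H).
\end{equation}
\end{lemma}

\begin{proof}
The function $g$ is increasing and at most one, and $g(0)=-1$. Integration by parts gives $\lambda g(j)-jg(j-1)=\eta+2-j$ for $j\ge1$. So $\lambda g(1)=\eta$, and for all $j\ge1$,
\[
\lambda g(j)-jg(j-1)\mathbf 1_{\{j\ge2\}}=\eta-(j-2)_+ .
\]
Sum this over the vertices of $H$. The right side vanishes by \eqref{eq:excess}.
\end{proof}

Give a half-edge of the core at $v$ the \emph{base weight} $g(j_H(v)-1)$. Then \eqref{eq:balance} says that the total base weight is $\lambda Z(H)$. The total base weight on a link of length $i$ whose ends have degrees $3$ and $d$ is
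\[
B(i,d)=g(2)+g(d-1)+2(i-1)g(1).
\]

\subsection{The step}
Let $G\in\cC_{n+k-1}$ and $v\in[n]$. Let $u_0,u_1,\dots,u_\ell=v$ be the path from the core of $G$ to $v$, so that $u_0$ is its only vertex in the core. We call this path the \emph{leg} of $v$. Put $\sigma(u)=j_{G+uv}(u)-1$. Explicitly,
\[
\sigma(u_0)=j_G(u_0)+1,\qquad\sigma(u_i)=2\quad(1\le i\le\ell),\qquad\sigma(u)=j_G(u)\quad\text{off the leg}.
\]
Define
\[
w(u)=g(\sigma(u))+\begin{cases}\frac12B(i,\sigma(u_0))&\text{if }u=u_i\text{ with }1\le i\le\ell,\\0&\text{otherwise,}\end{cases}
\qquad W(G,v)=\sum_{u\in[n]}w(u).
\]
The \emph{step} from $G$ has three parts.
\begin{enumerate}[(i)]
\item Choose $v$ uniformly in $[n]$.
\item Choose $u$ with probability $w(u)/W(G,v)$.
\item Insert the edge $uv$ at a uniform position of the sequence, with a uniform orientation.
\end{enumerate}

\begin{proposition}[Error of one step]\label{p:step}
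There is an absolute constant $C$ such that the following holds for $2\le k\le n\log n$. Let $G$ have law $\mu_{n+k-1}$, and let $H$ be the result of the step.
\begin{enumerate}[(a)]
\item The law of $H$ is within $Ck^{-7/6}$ of $\mu_{n+k}$ in total variation.
\item If $\lambda\le1$, then $\Pd(W(G,v)>5ng(1))\le Ck^{-7/6}$.
\end{enumerate}
\end{proposition}

We postpone the proof to Section \ref{s:error} and first derive the main theorems.

\begin{proof}[Proof of Theorem \ref{t:grand}]
Let $m_*=n+\lfloor n\log n\rfloor$. Start with $G_{n+K}$ of law $\mu_{n+K}$. For $m\le m_*$, apply the step to $G_{m-1}$, and take $G_m$ of law $\mu_m$ maximally coupled to the result. By Proposition \ref{p:step}(a), the probability that some $G_m$ differs from the result of its step is at most $\sum_{k>K}Ck^{-7/6}=O(K^{-1/6})$.

For $m\ge m_*$, let $U_m$ consist of the first $m$ terms of a sequence of independent uniform pairs. Put $G_m=U_m$ if $U_m$ is connected, and otherwise take an independent sample from $\mu_m$. These graphs have the right laws, and they are nested unless $U_{m_*}$ is disconnected. That event has probability at most
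\[
\sum_{1\le s\le n/2}\binom ns\left(1-\frac{2s(n-s)}{n^2}\right)^{m_*}\le\sum_{1\le s\le n/2}\left(\frac es\right)^sn^{-s(1-2s/n)}=O(n^{-1/2}).
\]
The two constructions have the same marginal at $m_*$, so they can be glued there.
\end{proof}

\section{Proof of Theorem \ref{t:p}: monotonicity in $p$}

We need two facts about fixed excess $k\ge0$ as $n\to\infty$. Suppose first that $k\ge1$. There are finitely many kernels. Moreover $(n)_Ln^{-L}\le e^{-L(L-1)/2n}$, with asymptotic equality when $L=O(\sqrt n)$. By Lemma \ref{l:core} and dominated convergence, for each kernel the lengths divided by $\sqrt n$ converge to a law with a density, and so do their means. For $k=0$ the core is a cycle, whose length has law proportional to $(n)_Ln^{-L}$, and the same conclusion holds.

Let $\tau$ denote the number of spanning trees. It is at least the $(k+1)$-st power of the shortest length. Hence, under $\mu_{n+k}$,
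\begin{equation}\label{eq:fixed}
\Ed L=O(\sqrt n),\qquad\text{and}\qquad n^{(k+1)/2}/\tau\ \text{ is tight}.
\end{equation}

\subsection{Rewiring with uniform edges}

\begin{proposition}[Rewiring]\label{p:rewire}
Fix integers $a,b\ge-1$ and $\e>0$. There is $s$ such that the following holds for all large $n$. Let $G$ have law $\mu_{n+a}$, and let $e_1,\dots,e_s$ be independent uniform ordered pairs, independent of $G$. Then one can construct $G'$ of law $\mu_{n+b}$ with
\[
\Pd(G'\subset G+e_1+\dots+e_s)\ge1-\e .
\]
\end{proposition}

\begin{proof}
It suffices to obtain an error $O(\e)$ with an absolute implied constant.

\smallskip\noindent\underline{Reduction to trees.}
Let $T$ be a uniform tree on $[n]$. Let $X_1,\dots,X_{2r}$ be independent uniform vertices, where $r=\max(a,b)+1$, and let $D$ be the matrix of their distances in $T$. By Proposition \ref{a:cp}(b), $D/\sqrt n$ converges in law. Adding the edges $X_{2i-1}X_{2i}$, $i\le a+1$, to $T$ gives the law $\mu_{n+a}$ biased by $\tau$. So we obtain $\mu_{n+a}$ itself if we tilt $(T,X)$ by the density
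\[
f_a=V/\Ed V,\qquad V=n^{(a+1)/2}/\tau .
\]

The number $\tau$ is the determinant of the Gram matrix of the $a+1$ fundamental cycles. The entries of this matrix are fixed affine functions of $D$. Therefore $1/V=\Pi(D/\sqrt n)+o(1)$ in probability, for a fixed polynomial $\Pi$. In particular $\Ed V$ is bounded away from zero. By \eqref{eq:fixed} we can fix $R$ with $\Ed[f_a;V>R]=\mu_{n+a}(V>R)\le\e$. Put $\varphi_a=1/\max(\Pi,1/R)$, which is positive, bounded and continuous, and put $\tilde f_a=\varphi_a(D/\sqrt n)/\Ed V$. Then $\tilde f_a$ is bounded uniformly in $n$, and $\Ed|f_a-\tilde f_a|\le2\e$ for large $n$. Define $f_b$ and $\tilde f_b$ in the same way.

\smallskip\noindent\underline{Forgetting the distances.}
Root $T$ at vertex $1$ and cut each edge independently with probability $t/\sqrt n$. Call a component of the resulting forest $F$ \emph{large} if it has at least $\delta n$ vertices or contains the root, and \emph{small} otherwise. Each component other than that of the root has a cut edge pointing towards the root. Let $\cP$ record $F$ together with these oriented edges for the small components only. We claim that, for every bounded continuous $\varphi$,
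\begin{equation}\label{eq:forget}
\lim_{t\to\infty}\limsup_{\delta\to0}\limsup_{n\to\infty}\ \Ed\left|\Ed[\varphi(D/\sqrt n)\mid\cP]-\Ed\varphi(D/\sqrt n)\right|=0 .
\end{equation}

Assign each small component to the first large component on its way to the root. This partitions $[n]$ into \emph{clusters}, and the partition is determined by $\cP$. Let $\pi$ and $\hat\pi$ be the vectors of sizes, divided by $n$, of the components and of the clusters. A \emph{completion} of $\cP$ chooses, for each large component other than that of the root, an ordered pair whose first vertex lies in that component. It is required that these pairs orient the clusters into a tree directed towards the root. Given $\cP$, the tree $T$ is obtained from a uniform completion. So the tree induced on the clusters is a $\hat\pi$-tree in the sense of Appendix \ref{s:app}. Likewise, given $F$, the tree induced on the components is a $\pi$-tree.

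Let $D^F$ and $D^\cP$ be the matrices of distances between the $X_i$ in the tree of components and in the tree of clusters. Given $T$ and $X$, the entries of $D^F$ are binomial with parameters $D_{ij}$ and $t/\sqrt n$. Hence $D^F/t-D/\sqrt n\to0$ in probability in the iterated limit.

Now fix $t$. By Proposition \ref{a:ap}, the total mass of components with fewer than $\delta n$ vertices tends to zero in probability as $n\to\infty$ and then $\delta\to0$. By Proposition \ref{a:cp}(a), the components on the path from $X_i$ to $X_j$ are an initial segment of an independent $\pi$-sample, and their number is tight. So with probability tending to one none of them is small, and then $D^\cP=D^F$. Also $\|\hat\pi-\pi\|_1\to0$ in probability.

By Proposition \ref{a:ap} again, $t\|\hat\pi\|_2\to1$ and $t\|\hat\pi\|_\infty\to0$ in the iterated limit. Proposition \ref{a:cp}(b) now shows that the conditional law of $D^\cP/t$ given $\cP$ converges in probability to the limit law of $D/\sqrt n$. This proves \eqref{eq:forget}.

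\smallskip\noindent\underline{Resampling.}
By \eqref{eq:forget} we can fix $t$ and $\delta$ so that, for large $n$, both $\Ed[f_a\mid\cP]$ and $\Ed[\tilde f_b\mid\cP]$ are within $O(\e)$ of $1$ in $L^1$. We can also ensure that the component of the root has at least $\delta n$ vertices with probability at least $1-\e$.

Given $G$, sample $(T,X)$ from its conditional law under the tilt $f_a$, make the cuts, and keep only $\cP$. All edges recorded in $\cP$ belong to $G$. Next sample $(T',X')$ from the untilted conditional law given $\cP$, weighted by $\tilde f_b/\Ed[\tilde f_b\mid\cP]$. The density of $(\cP,T',X')$ is then within $O(\e)$ of $f_b$ in $L^1$. So $T'$, together with the $b+1$ edges given by $X'$, can be coupled to equal a sample $G'$ from $\mu_{n+b}$ with probability $1-O(\e)$.

It remains to perform the second sampling with the pairs $e_i$. Outside an event of probability $O(\e)$, the component of the root has at least $\delta n$ vertices and $\Ed[\tilde f_b\mid\cP]\ge1/2$. There are then at most $1/\delta$ large components. By the weighted Cayley formula, independent uniform pairs form a completion with probability
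\[
\hat\pi_{\rm root}\prod_{i\text{ large},\ i\ne\text{root}}\pi_i\ \ge\ \delta^{1/\delta}.
\]
Use successive batches of the $e_i$ to propose a completion and $X'$. Accept a valid proposal with probability $\tilde f_b/\sup\tilde f_b$. The success probability of a batch is bounded below uniformly in $n$. So a bounded number of batches succeeds with probability at least $1-\e$.
\end{proof}

\subsection{Comparing two numbers of edges}

\begin{lemma}\label{l:m}
If $n-1\le m_1\le m_2$ and $m_2-n\to\infty$, then $\mu_{m_1}$ and $\mu_{m_2}$ can be coupled so that the samples are nested with probability tending to one.
\end{lemma}

\begin{proof}
Fix $\e>0$ and then $K$ with $K^{-1/6}\le\e$. If $m_1\ge n+K$, Theorem \ref{t:grand} gives an error $O(\e)$. Otherwise $b=m_1-n$ takes one of finitely many values. Let $s$ be given by Proposition \ref{p:rewire}, with $a=K$, for all these values of $b$.

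Take independent uniform pairs $(u^k,v^k)$ and independent coins with success probability $1/5$, for $k>K$, all independent of $G_{n+K}$. Fix $K'$ so that at least $s$ coins with index at most $K'$ succeed with probability $1-\e$. For large $n$ we have $\lambda\le1$ at all these indices.

Run the process of Theorem \ref{t:grand}, using $v=v^k$ in the step to excess $k\le K'$. If $W(G,v)\le5ng(1)$, every $u$ has probability at least $1/(5n)$. In that case we can realize the step by taking $u=u^k$ when the coin succeeds, and sampling from the residual law otherwise. By both parts of Proposition \ref{p:step}, with probability $1-O(\e)$ the graph $G_{m_2}$ contains $G_{n+K}$ together with the pairs at the first $s$ successes. These pairs are independent, uniform, and independent of $G_{n+K}$. Proposition \ref{p:rewire} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:p}]
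We may assume $p_2<1$. Write $p=1-e^{-\beta}$, and take a Poisson number, with mean $\beta n^2/2$, of independent uniform pairs. Condition the multigraph to be connected. Deleting loops and merging parallel edges then gives $\Gamma_p$. The number $\mathsf m_\beta$ of pairs has law proportional to $(\beta/2)^m|\cC_m|/m!$, and given $\mathsf m_\beta=m$ the multigraph has law $\mu_m$. For $p=0$ put $\mathsf m_0=n-1$.

These laws increase with $\beta$ in the likelihood ratio order, so we can couple them with $\mathsf m_{\beta_1}\le\mathsf m_{\beta_2}$. Let $\nu_m$ be the mean number of non-bridges under $\mu_m$. Double counting gives $\nu_m|\cC_m|=mn^2|\cC_{m-1}|$. Hence
\[
\frac{\Pd(\mathsf m_{\beta_2}=m)}{\Pd(\mathsf m_{\beta_2}=m-1)}=\frac{\beta_2n^2}{2\nu_m}.
\]
For $m=n+k$ with $k\ge0$ fixed, \eqref{eq:fixed} gives $\nu_m=O(\sqrt n)$, so this ratio tends to infinity. Therefore $\mathsf m_{\beta_2}-n\to\infty$ in probability. Now apply Lemma \ref{l:m} conditionally on the two numbers of pairs.
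\end{proof}

\section{Proof of Theorem \ref{t:uni}: infinite trees}

\begin{lemma}[Local limit]\label{l:local}
Fix $\lambda>0$, and put $\theta=1-e^{-\lambda}$ and $c=\lambda/\theta$. Then $\Gamma_{\lambda/n}$, rooted at a uniform vertex, converges locally to $\PGW^*(c)$. Its average degree is at most $2c/\theta$ with high probability.
\end{lemma}

\begin{proof}
Note that $\theta$ is the survival probability of the Poisson$(c)$ Galton--Watson tree. Let $n'=\lfloor n/\theta\rfloor$, and consider $G(n',\lambda/n)$, whose mean degree tends to $c$. By Proposition \ref{a:conn} and Stirling's formula, the component of vertex $1$ has exactly $n$ vertices with probability
\[
\binom{n'-1}{n-1}\theta^ne^{o(n)}(1-\lambda/n)^{n(n'-n)}=e^{o(n)} .
\]
Given this event, that component is a copy of $\Gamma_{\lambda/n}$.

Define the $R$-ball of a vertex as the union of the paths of length at most $R$ from it. The number of vertices with a prescribed $R$-ball changes by a bounded amount when an edge is added. By Chernoff's bound for the number of edges and Azuma's inequality, its proportion is within $\e$ of the corresponding Galton--Watson probability, except with exponentially small probability. This remains true under the conditioning, and so does the bound $cn'$ on the number of edges.

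Choose a finite family of finite rooted trees with Galton--Watson mass at least $1-\theta-\e$. Vertices whose component lies in this family are outside the component of vertex $1$. With high probability they include all but $O(\e n')$ of the vertices outside it. So the distribution of balls in the component of vertex $1$ is within $O(\e/\theta)$ of that under $\PGW^*(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:uni}]
The map $\lambda\mapsto\lambda/(1-e^{-\lambda})$ is an increasing bijection from $[0,\infty)$ onto $[1,\infty)$. Let $\lambda<\lambda'$ correspond to $c<c'$. For $\lambda=0$, the local convergence of $\Gamma_0$ to $\PGW^*(1)$ is a theorem of Grimmett \cite{G80}.

Couple $\Gamma_{\lambda/n}$ and $\Gamma_{\lambda'/n}$ by Theorem \ref{t:p}. Mark the edges of the second graph that belong to the first, and choose a uniform root. The resulting marked rooted graphs are tight. Any subsequential limit is unimodular, as a local limit of uniformly rooted finite networks. It has the required marginals by Lemma \ref{l:local}.
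\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ret}]
On a graph with $n$ vertices and Laplacian $\mathcal L$, the average return probability is $n^{-1}\operatorname{tr}e^{-t\mathcal L}$. Adding edges increases every eigenvalue of $\mathcal L$, so it decreases this average. By Theorem \ref{t:p}, it remains to pass to the local limit. Started from a uniform vertex, the walk makes $O(t)$ jumps on average by time $t$, because the average degree is bounded. So it leaves the $R$-ball with probability $O(t/R)$, uniformly in $n$ and hence also in the limit. The expected return probabilities therefore converge.
\end{proof}

\section{Proof of Proposition \ref{p:step}: the error of one step}\label{s:error}

We may assume that $k$ is large. From now on, $a\lesssim b$ means that $|a|\le C(\log k)^Cb$ for an absolute constant $C$. Since $k\le n\log n$, \eqref{eq:lambda} gives $\lambda\lesssim1$.

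\subsection{The density of the new graph}
Let $H\in\cC_{n+k}$. Let $h$ be a half-edge of a non-bridge $e$, located at $u$, and let $v$ be the other end of $e$. Write $w_h$ and $W_h$ for the values of $w(u)$ and $W(H-e,v)$ computed from the pair $(H-e,v)$. The step produces $H$ with probability proportional to
\[
S(H)=\sum_h\frac{w_h}{W_h},
\]
where the sum runs over all such half-edges. We must show that $S$ is nearly constant under $\mu_{n+k}$.

Call a link a \emph{loop} if its two ends coincide. If a branch vertex of degree three carries a loop, call its other link a \emph{stem}. A stem is a bridge of the kernel, and since $k\ge2$ it serves only one loop. Call the other bridges of the kernel \emph{bad}.

The weight $w_h$ is the base weight of $h$, plus an extra term if $u$ lies on the leg of $v$ and outside the core of $H-e$. This happens exactly when $u$ has degree three in the core of $H$ and $h$ is one of the two half-edges of a loop at $u$. Each of these two half-edges receives half of the base weight of the stem. The stems, which are absent from the sum defining $S$, are thus compensated exactly. By \eqref{eq:balance},
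\begin{equation}\label{eq:sumw}
\sum_hw_h=\lambda Z(H)-(\text{total base weight of the bad links}).
\end{equation}

Next we compute $W_h$. Orient the link of $h$ so that $h$ points forwards. Let its length be $x$, and let its initial and final vertices have degrees $d$ and $d'$. Let $t\in\{0,\dots,x-1\}$ be the position of $u$ along it. The function $\sigma$ for $(H-e,v)$ agrees with $j_H$, with two exceptions. It equals $d-1$ at the initial vertex, and it equals $1$ at the next $t$ vertices. If the link is not a loop, the leg of $v$ has length $x-t-1$ and starts at the final vertex. In that case $Z(H)-W_h$ equals
\[
\Delta(t,x,d,d')=t\,(g(2)-g(1))+g(d)-g(d-1)-\frac12\sum_{i=1}^{x-t-1}B(i,d').
\]
For a loop only the last sum changes, and the leg then lies within at most two links. Define
\[
\Phi(x,d,d')=g(d-1)\Delta(0,x,d,d')+g(1)\sum_{t=1}^{x-1}\Delta(t,x,d,d'),\qquad Y(H)=\sum\Phi(x,d,d'),
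\]
where the last sum runs over all $2M$ oriented links, including loops and bridges.

The following lemma is proved in Section \ref{s:core}. We write $n_{\rm bad}$ and $n_{\rm loop}$ for the numbers of bad links and of loops.

\begin{lemma}[Typical cores]\label{l:typ}
There are a set $\cE\subset\cC_{n+k}$ and numbers $\zeta\ge2k$ and $\upsilon\lesssim k$, with $\zeta\le9k$ if $\lambda\le1$, such that the following hold under $\mu_{n+k}$.
\begin{enumerate}[(a)]
\item On $\cE$, every link has length $\lesssim1/\lambda$, and $\lambda Z-\zeta\lesssim k^{4/5}$.
\item $\Ed[1+\lambda L/k\,;\,\cE^c]\lesssim k^{-3}$.
\item $\Ed\,n_{\rm bad}\lesssim k^{-1/3}$ and $\Ed[n_{\rm loop}\,;\,\cE]\lesssim k^{4/5}$.
\item $\Ed[\,|\lambda Y-\upsilon|\,;\,\cE]\lesssim k^{4/5}$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Proposition \ref{p:step}}
By Lemma \ref{l:balance}, both $\lambda Z$ and $\lambda W_h$ are at least $2k$. On $\cE$, the bound $g(1)\le\lambda$ shows that the base weight of any link is $\lesssim1$, as is the sum of $w_h$ over it. It also gives $\Delta_h:=Z-W_h\lesssim1/\lambda$ and $\Phi\lesssim1/\lambda$. We expand
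\[
\frac S\lambda=\frac{\sum_hw_h}{\lambda Z}+\frac{\lambda\sum_hw_h\Delta_h}{(\lambda Z)^2}+\sum_h\frac{w_h(\lambda\Delta_h)^2}{(\lambda Z)^2\,\lambda W_h}.
\]
On $\cE$, the first term differs from $1$ by $\lesssim n_{\rm bad}/k$, by \eqref{eq:sumw}. The third term is $\lesssim k^{-2}$. The sum $\sum_hw_h\Delta_h$ agrees with $Y$ except for the contributions of loops and bridges, and there are at most $n_{\rm loop}+n_{\rm bad}$ bridges. Finally, $\lambda Y\lesssim k$ on $\cE$, so
\[
\frac{\lambda Y}{(\lambda Z)^2}-\frac\upsilon{\zeta^2}\lesssim\frac{|\lambda Y-\upsilon|+|\lambda Z-\zeta|}{k^2}.
\]
Put $s_*=1+\upsilon/\zeta^2$, which lies in $[1/2,2]$. We have shown that on $\cE$,
\[
\frac S\lambda-s_*\lesssim\frac{n_{\rm bad}}k+\frac{1+n_{\rm loop}+|\lambda Y-\upsilon|+|\lambda Z-\zeta|}{k^2}.
\]
For every $H$, \eqref{eq:sumw} gives $S/\lambda\le Z/(ng(1))\le1+\lambda L/(2k)$. Lemma \ref{l:typ} now yields
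\[
\Ed|S/\lambda-s_*|\lesssim k^{-6/5}.
\]
Hence $\Ed|S/\Ed S-1|\lesssim k^{-6/5}$, which proves (a).

For (b), let $\lambda\le1$. If the step produces $H\in\cE$, then $W(G,v)=W_h$ for a half-edge $h$ of the new edge. So $\lambda W(G,v)\le9k+o(k)\le5\lambda ng(1)$. By part (a) and Lemma \ref{l:typ}(b), the step produces $H\notin\cE$ with probability $O(k^{-7/6})$. \qed

\section{Proof of Lemma \ref{l:typ}: typical cores}\label{s:core}

We work under $\Qd$. Given the degrees and $L$, the matching is uniform. Independently of it, $(x_e)$ is a uniform composition of $\Lambda=L+k$ into $M$ positive parts. Recall that $k\le M\le3k$.

\subsection{Small cuts}
For a set $A$ of branch vertices, let $d(A)$ be the sum of their degrees.

\begin{lemma}\label{l:cuts}
Given any degrees, the expected number of sets $A$ with $4\le d(A)\le M$ and at most one link leaving $A$ is $O(M^{-1/3})$.
\end{lemma}

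\begin{proof}
Let $\Ent(y)=-y\log y-(1-y)\log(1-y)$, and fix $4\le s\le M$. For $0<y\le1$, the number of sets with $d(A)=s$ is at most
\[
y^{-s}\prod_i(1+y^{d_i})\le y^{-s}(1+y^3)^{2M/3}.
\]
With $y^3=s/(2M-s)$, this equals $\exp\{\frac23M\Ent(s/2M)\}$.

Put $a=\lfloor s/2\rfloor$. Such a set has at most one link leaving it with probability at most
\[
s\,\frac{(2a-1)!!\,(2M-2a-1)!!}{(2M-1)!!}\le s\binom Ma^{-1}\le s\sqrt{8a}\,e^{-M\Ent(a/M)} .
\]
For odd $s$, concavity gives $M\Ent(s/2M)\le M\Ent(a/M)+\frac12\log M$. So the sets with $d(A)=s$ contribute $O(s^{3/2}(s/2M)^{s/6})$ for even $s$, and $\sqrt M$ times this for odd $s$. Since $s/2M\le1/2$, the sum over $s\ge4$ is $O(M^{1/2-5/6})$.
\end{proof}

A disconnected kernel gives such a set. Each bad link of a connected kernel also gives one, namely its side with the smaller degree sum, since a side with degree sum three is a single vertex carrying a loop. Distinct bad links give distinct sets.

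Hence the kernel is connected with $\Qd$-probability at least $1/2$. By Lemma \ref{l:core}, passing from $\Qd$ to $\mu_{n+k}$ at most doubles the expectation of a non-negative variable. It therefore suffices to prove Lemma \ref{l:typ} under $\Qd$, and we have just proved the bound on $n_{\rm bad}$.

\subsection{Degrees and size of the core}
Let $J$ be a Poisson$(\lambda)$ variable conditioned to be positive. Then $\Pd(J=1)=z$ and $\Ed(J-2)_+=\eta$. Put
\[
N_*=n\Pd(J\ge3),\qquad M_*=N_*+k,\qquad L_*=n(1-z).
\]
Direct computation gives
\begin{equation}\label{eq:stars}
N_*\,\Ed[J-2\mid J\ge3]=2k,\qquad L_*+k=\frac{n\lambda}2=\frac{M_*}{1-z}.
\end{equation}
We also have $k\lesssim N_*\le2k$, $\lambda/(1-z)\lesssim1$ and $k\lesssim\lambda L_*\lesssim k$.

\begin{lemma}\label{l:conc}
Take at most eleven functions $\alpha$ with $|\alpha(d)|\le d$. Let $\cA$ be the event that $\lambda|L-L_*|\le k^{4/5}$, that $\max_id_i\le k^{4/5}$, and that for each of these functions
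\[
\Big|\sum_{i\le N}\alpha(d_i)-n\Ed[\alpha(J);J\ge3]\Big|\le k^{4/5}.
\]
Then $\Ed_\Qd[1+\lambda L/k\,;\,\cA^c]\le e^{-\sqrt k}$ for large $k$.
\end{lemma}

\begin{proof}
We compare $\Qd$ with a product law $\Pd_0$. Under $\Pd_0$, the variables $d_1,d_2,\dots$ have the law of $J$ given $J\ge3$, and $x_1,x_2,\dots$ satisfy $\Pd_0(x_e=i)=(1-z)z^{i-1}$. Let $N$ be the first index at which $\sum_{i\le N}(d_i-2)\ge2k$, and define $M$ and $L$ as before.

Sum \eqref{eq:weight} over matchings and use \eqref{eq:stars}. This shows that the law of the degrees and lengths under $\Qd$ is $\Pd_0$, restricted to $\{\sum_{i\le N}(d_i-2)=2k\}$ and weighted by $L\,\psi(N)\chi(L)$, where
\[
\psi(N)=\frac{(2N+2k-1)!!}{N!}\left(\frac{N_*}{2M_*}\right)^N,\qquad\chi(L)=\frac{(n)_L}{(nz)^L}.
\]
The ratios
\[
\frac{\psi(N+1)}{\psi(N)}=\frac{2N+2k+1}{N+1}\cdot\frac{N_*}{2M_*},\qquad\frac{\chi(L+1)}{\chi(L)}=\frac{n-L}{n-L_*}
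\]
are decreasing, and they cross $1$ within distance two of $N_*$ and $L_*$ respectively. Normalize $\psi$ and $\chi$ to have maximum one. The ratios give the following bounds.
\begin{itemize}
\item If $N-N_*\lesssim\sqrt k$, then $\log\psi(N)\lesssim1$.
\item If $\lambda\le1$ and $L-L_*\lesssim\sqrt k/\lambda$, then $\log\chi(L)\lesssim1$. Here we use $n-L_*\ge n/2$ and $k\le n\lambda^2$.
\item If $\lambda>1$ and $0\le L_*-L\lesssim\sqrt k$, then $\log\chi(L)\lesssim\sqrt k$. Here we use that each ratio is at most $1/z\le e^\lambda$.
\end{itemize}

\smallskip\noindent\underline{The normalizing constant.}
Let $N_0=\lfloor N_*-\sqrt k(\log k)^A\rfloor$, where $A$ is a large absolute constant. By Chebyshev's inequality, with probability at least $1/2$ the sum $\sum_{i\le N_0}(d_i-2)$ falls short of $2k$ by a positive amount $\rho\lesssim\sqrt k$.

If $\lambda\le1$, require the next $\rho$ degrees to equal three. This has probability at least $2^{-\rho}$. By Chebyshev's inequality for the lengths, we then have $L-L_*\lesssim\sqrt k/\lambda$ with probability at least $1/2$.

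If $\lambda>1$, require the next degree to equal $\rho+2$. This has probability at least $e^{-\lambda}/(\rho+2)!$. Then $M\le M_*-\sqrt k(\log k)^A+1$, and so $0\le L_*-L\lesssim\sqrt k$ with probability at least $1/2$.

In both cases $N-N_*\lesssim\sqrt k$ and $L\ge L_*/2$. We conclude that
\begin{equation}\label{eq:dens}
\frac{d\Qd}{d\Pd_0}\le\frac L{L_*}\exp\{C\sqrt k(\log k)^C\}.
\end{equation}

\smallskip\noindent\underline{Deviations.}
Under $\Pd_0$, the variables $d_i$, $\alpha(d_i)$ and $\lambda x_e$ have sub-exponential norms $\lesssim1$. Fix a large constant $A'$. By Bernstein's inequality, outside an event of probability $\exp\{-k^{3/5}(\log k)^{-C}\}$, all their partial sums up to index $3k$ are within $k^{4/5}(\log k)^{-A'}$ of their means. By \eqref{eq:stars}, this forces $|N-N_*|\le k^{4/5}(\log k)^{-A'}$ on the support of $\Qd$. It then implies $\cA$ if $A'$ is large enough. Since $\Ed_0(1+\lambda L/k)^4\lesssim1$, the lemma follows from \eqref{eq:dens} and the Cauchy--Schwarz inequality.
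\end{proof}

\subsection{Proof of Lemma \ref{l:typ}}
Write $x^{(r)}=x(x+1)\cdots(x+r-1)$. The function $\Phi$ is a polynomial of degree at most three in $x$, and it is affine in $g(d'-1)$. Since $g(1)\le\lambda\lesssim1$, we can write
\begin{equation}\label{eq:poly}
\lambda\Phi(x,d,d')=\sum_{r=0}^3\big(\alpha_r(d)+\beta_r(d)\,g(d'-1)\big)\,\lambda^rx^{(r)},\qquad\alpha_r,\beta_r\lesssim1 .
\end{equation}
Apply Lemma \ref{l:conc} to the functions $1$, $g(d)-g(2)$, $dg(d-1)$, $d\alpha_r(d)$ and $d\beta_r(d)$, after dividing the last eight by a power of $\log k$.

On $\cA$ we have $\Lambda/M\lesssim1/\lambda$. In a uniform composition, $x_e>y$ has probability at most $(1-\frac{M-1}{\Lambda-1})^y$. So, given degrees and $L$ in $\cA$, all lengths are $\lesssim1/\lambda$ except with probability $k^{-3}$. Let $\cE$ be the intersection of $\cA$ with this event. Part (b) follows from Lemma \ref{l:conc}.

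Put $\zeta=\lambda n\Ed g(J)$. Then $2k\le\zeta\le2k+\lambda L_*$. If $\lambda\le1$, this is at most $2k+n\lambda^2/2\le9k$. Part (a) follows from the identity
\[
Z=ng(1)+L\,(g(2)-g(1))+\sum_{i\le N}(g(d_i)-g(2)).
\]
Given the degrees, the expected number of loops is $\sum_i\binom{d_i}2/(2M-1)\le\max_id_i$. This completes (c).

For (d), condition on degrees and $L$ in $\cA$. For distinct links $e$ and $f$, counting compositions gives
\begin{equation}\label{eq:mom}
\Ed\big[x_e^{(r)}x_f^{(r')}\big]=r!\,r'!\,\frac{\Lambda^{(r+r')}}{M^{(r+r')}}.
\end{equation}
Hence $\Ed[\lambda^rx_e^{(r)}]$ differs from $r!(\lambda/(1-z))^r$ by $\lesssim k^{-1/5}$. The partner of a given half-edge is uniform among the others. So the mean of $g(d'-1)$ is $(2M)^{-1}\sum_id_ig(d_i-1)+O(1/k)$, which differs from $\Ed[Jg(J-1)\mid J\ge3]/\Ed[J\mid J\ge3]$ by $\lesssim k^{-1/5}$. Sum \eqref{eq:poly} over the $2M$ initial half-edges and use the bounds for $d\alpha_r$ and $d\beta_r$. This shows that the conditional mean of $\lambda Y$ differs from a fixed number $\upsilon\lesssim k$ by $\lesssim k^{4/5}$.

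It remains to bound the conditional variance. By \eqref{eq:mom}, the variables $\lambda^rx_e^{(r)}$ have variances $\lesssim1$, and covariances $\lesssim1/k$ for distinct links. So, given also the matching, the variance of $\lambda Y$ is $\lesssim k$. The mean of $\lambda Y$ given the matching changes by $\lesssim1$ when two pairs are switched. The usual pair-exposure martingale shows that its variance is also $\lesssim k$. This proves (d). \qed

\appendix
\section{Results on random trees and connectivity}\label{s:app}

Let $\pi$ be a probability vector with finite support. A \emph{$\pi$-tree} is a random tree on this support, chosen with probability proportional to $\prod_i\pi_i^{\deg(i)-1}$.

\begin{proposition}[Camarri and Pitman \cite{CP}]\label{a:cp}
Take a $\pi$-tree and independent vertices $Y_1,Y_2,\dots$ of law $\pi$.
\begin{enumerate}[(a)]
\item The path from $Y_1$ to $Y_2$ is distributed as an independent $\pi$-sample stopped just before its first repeated value.
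\item If $\|\pi\|_\infty/\|\pi\|_2\to0$, then for fixed $r$ the matrix of distances between $Y_1,\dots,Y_r$, multiplied by $\|\pi\|_2$, converges in law. The limit does not depend on the sequence of vectors. It is the distance matrix of $r$ random points of the Brownian continuum random tree.
\end{enumerate}
\end{proposition}

\begin{proposition}[Aldous and Pitman \cite{AP}]\label{a:ap}
Delete each edge of a uniform tree on $[n]$ independently with probability $t/\sqrt n$. The ranked component sizes, divided by $n$, converge in law in $\ell^1$ to a random probability vector $\pi(t)$. It consists of the ranked jumps of a stable-$\frac12$ subordinator on $[0,t]$ conditioned to end at $1$. As $t\to\infty$, we have $t\|\pi(t)\|_2\to1$ and $t\|\pi(t)\|_\infty\to0$ in probability.
\end{proposition}

\begin{proposition}[Stepanov; see \cite{BCS}]\label{a:conn}
For fixed $\lambda>0$, the graph $G(n,\lambda/n)$ is connected with probability $(1-e^{-\lambda})^ne^{o(n)}$.
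\end{proposition}

\end{document}
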